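\documentclass[leqno]{article}
\usepackage{amssymb,amsmath}
\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]
 {\par\medskip\noindent{\bf #1:}\enspace\ignorespaces}
 {\unskip\nobreak\hfill$\square$\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fA}{\mathfrak A}
\newcommand{\lang}{\longrightarrow}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\freeprod}{\mathop{\mbox{\Large$\ast$}}\limits}

\title{\bf\boldmath On square roots, signs and the cohomological
dimension of $G_S(2)$}
\author{Claude}
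\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\footnotesize {\sc Abstract}: We give a short proof of
A.~Schmidt's theorem on the cohomological dimension and the Euler
characteristic of the maximal $2$-extension of a number field unramified
outside $S$, where $S$ contains the primes above $2$ but need not contain
the real primes. The main step is an explicit extraction of square roots.
From class field theory we use only the description of Brauer groups.\par}

\section{Introduction}

A square root of a totally positive number is in general not totally
positive. This makes Kummer theory awkward as soon as real primes are
required to stay real: a first root may be taken, but usually not a
second one. We avoid the difficulty by taking roots of numbers of absolute
value one instead.

Let $k$ be a number field with $r_2$ complex primes. We write $S_\R$ for
the set of its real primes and $S_p$ for the set of its primes above a
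prime number~$p$. Given a set of primes $S$, let $k_S(p)$ be the maximal
$p$-extension of $k$ unramified outside~$S$, and put
$G_S(p)=G(k_S(p)|k)$. A real prime counts as ramified if it becomes
complex. For $S\supseteq S_p$, the bound $\cd G_S(p)\le 2$ is classical
when $p$ is odd or $k$ is totally imaginary (see \cite{N1} and \cite{NSW},
chap.\,VIII and X). The remaining case was conjectured by O.~Neumann and
settled by A.~Schmidt (\cite{Sch}, theorem~1; see also \cite{NSW},
chap.\,X,\,\S6). Our aim is a simple proof of his result.

\begin{itheorem}[Schmidt]\label{main}
For every number field $k$ and every set of primes $S\supseteq S_2$ the
following holds.
\begin{description}
\item{\rm (i)} If $S\cap S_\R=\varnothing$, then $\cd G_S(2)\le 2$.
\item{\rm (ii)} If $S\cap S_\R\ne\varnothing$, then all primes in
$S\cap S_\R$ become complex in $k_S(2)$, and we have $\cd G_S(2)=\infty$
and $\vcd G_S(2)\le 2$.
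\item{\rm (iii)} For finite $S$, all groups $H^i(G_S(2),\Z/2\Z)$ are
finite, and
\[
\chi_2(G_S(2)):=\sum_{i=0}^2(-1)^i\dim_{\F_2}H^i(G_S(2),\Z/2\Z)=-r_2 .
\]
\end{description}
\end{itheorem}

We deduce this from a description of the square classes of $K=k_S(2)$.
Complex primes never ramify, so {\em we assume from now on that they belong
to $S$}. For $\p\notin S$, let $C_\p$ be the $G_S(2)$-module of locally
constant $\Z/2\Z$-valued functions on the profinite set of primes $\fP$ of
$K$ above $\p$. Such a prime $\fP$ is either real, or finite with a
valuation $v_\fP:K^\times\to\Z$ extending $v_\p$. For $a\in K^\times$ we
put
\[
(\partial a)(\fP)=
\begin{cases}
v_\fP(a) \bmod 2 & \text{if $\fP$ is finite,}\\
0 & \text{if $\fP$ is real and $a>0$ at $\fP$,}\\
1 & \text{if $\fP$ is real and $a<0$ at $\fP$.}
\end{cases}
\]

\begin{itheorem}\label{squares}
Let $S\supseteq S_2$ and $K=k_S(2)$. Then
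\[
\partial:\ K^\times/K^{\times2}\lang\bigoplus_{\p\notin S}C_\p
\]
is an isomorphism of $G_S(2)$-modules, and no real prime of $K$ lies
above~$S$.
\end{itheorem}

In \cite{Sch}, theorem~\ref{main} is derived from the following analogue of
Riemann's existence theorem. We do not need it, but it follows from
theorem~\ref{squares} in a few lines. (The case $S\supseteq S_\R$ and the
version for odd $p$ are older, see \cite{N2} and \cite{NSW},
chap.\,X,\,\S5.)

\begin{itheorem}[Schmidt]\label{riemann}
For $T\supseteq S\supseteq S_2$, the inertia groups $T(k_\p(2)|k_\p)$ of
the maximal local $2$-extensions give a decomposition as a free
pro-$2$-product
\[
\phi:\ \freeprod_{\p\in (T\smallsetminus S)(k_S(2))}T(k_\p(2)|k_\p)
\stackrel{\sim}{\lang}G(k_T(2)|k_S(2)).
\]
\end{itheorem}

Conversely, theorem~\ref{squares} is a consequence of
theorem~\ref{riemann}, so our contribution lies in the proofs and not in
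the statements. The only earlier proof of theorem~\ref{main} that we know
is Schmidt's. It relies on Poitou--Tate duality, the weak Leopoldt
conjecture for the cyclotomic $\Z_2$-extension, the principal ideal theorem,
free products over a profinite base and Kurosh's theorem. It also takes as
input the theory for $S\supseteq S_\R$, including the global Euler
characteristic formula. None of these enters our proof of
theorem~\ref{main}. Theorem~\ref{squares} comes from the finiteness of the
class number and the identity
\[
(1+z)(1+\bar z)=(1+z)^2/z\qquad\text{for } z\bar z=1 .
\]
Theorem~\ref{main} then follows from the Hochschild--Serre spectral sequence
for $\bar k|K|k$, the structure of the Brauer group and Dirichlet's unit
theorem.

Several ideas are borrowed. The plan of studying the top field $K$ first and
then descending by means of induced modules is the one of Neumann \cite{N1},
\cite{N2} and Schmidt (\cite{Sch},\,\S4). The element $1+z$ is the usual
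solution of Hilbert's theorem~90 for a quadratic extension. That radicals of
elements $\alpha/\bar\alpha$ lead to real extensions is the classical
reflection principle (\cite{Wa},\,\S\S10.2, 13.5). A form of it for $p=2$
occurs in the last remark of \cite{Sch}, where it serves a different
purpose.

\section{Brauer groups and local extensions}\label{facts}

This section fixes the notation and recalls some standard facts. Throughout,
$S\supseteq S_2$, $K=k_S(2)$ and $G=G(K|k)$. Omitted coefficients are
$\Z/2\Z$, and $H^i(F)$ is the Galois cohomology of a field $F$. Thus
$H^1(F)=F^\times/F^{\times2}$, and $H^2(F)$ is the subgroup of the Brauer
group killed by~$2$.

Let $F$ be a number field. For every noncomplex prime $\p$ we have
$H^2(F_\p)\cong\Z/2\Z$, and restriction to an extension of $F_\p$ of even
degree kills this group. For finite $\p$, corestriction from any finite
extension of $F_\p$ is an isomorphism on $H^2$. The sequence
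\begin{equation}\label{brauer}
0\lang H^2(F)\lang\bigoplus_\p H^2(F_\p)
\stackrel{\Sigma}{\lang}\Z/2\Z\lang0
\end{equation}
is exact (see \cite{NSW}, (7.1.4), (8.1.17)). Since $S$ contains a finite
prime, at which the sum can be corrected, we have a surjection
\begin{equation}\label{onto}
H^2(k)\twoheadrightarrow\bigoplus_{\p\notin S}H^2(k_\p).
\end{equation}

By a {\em layer} we mean a finite extension $F$ of $k$ inside $K$. Taking
Galois closures over $k$, one sees that $F_S(2)=K$. If $a\in F^\times$ and
$\partial a=0$, then $F(\sqrt a\,)|F$ is unramified outside $S$. Hence
\begin{equation}\label{closed}
a\in K^\times,\quad \partial a=0\quad\Longrightarrow\quad \sqrt a\in K .
\end{equation}

For each prime $\p$ of $k$ we fix an embedding $\bar k\to\bar k_\p$ and put
$K_\p=Kk_\p$ and $G_\p=G(K_\p|k_\p)\subseteq G$. The field $K$ contains the
cyclotomic $\Z_2$-extension of every layer, and no finite prime splits
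completely in such an extension. So for finite $\p$ the group $G_\p$ is
infinite, and therefore $H^2(K_\p)=0$. For $\p\notin S$ there are two cases:
\begin{itemize}
\item[-] $\p$ is finite. Then $K_\p$ is the unramified $\Z_2$-extension of
$k_\p$, and its units are squares by Hensel's lemma.
\item[-] $\p$ is real. Then $K_\p=k_\p=\R$ and $G_\p=1$.
\end{itemize}
In both cases $H^1(K_\p)\cong\Z/2\Z$, by the parity of the valuation or by
the sign.

\begin{lemma}\label{hasse}
A class $x\in H^2(K)$ which vanishes at all real primes of $K$ is zero.
\end{lemma}

\begin{proof}
The class comes from some $y\in H^2(F)$, with $F$ a layer. None of the
finitely many primes of $F$ at which $y$ is nonzero splits completely in
$K$. For finite primes we have just seen this, and for real primes it is the
hypothesis. Hence all of them have even local degree in a suitable finite
Galois subextension $F'|F$ of $K|F$. By (\ref{brauer}), $y$ dies in
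$H^2(F')$.
\end{proof}

The next lemma is a special case of a theorem of Tate. We include a proof to
show that it requires no duality theory.

\begin{lemma}\label{three}
A class $x\in H^3(k)$ which vanishes at all real primes of $k$ is zero.
\end{lemma}

\begin{proof}
The field $k'=k(\mu_4)$ is totally imaginary, so $H^3(k')=0$ (\cite{Se},
II.4.4, prop.\,13). We may thus assume $k'\neq k$, and then the sequence
\[
H^2(k')\xrightarrow{\ \cor\ }H^2(k)\xrightarrow{\ \cup(-1)\ }H^3(k)
\lang H^3(k')=0
\]
is exact. Write $x=y\cup(-1)$. Since $\cup(-1):H^2(\R)\to H^3(\R)$ is
injective, the primes at which $y$ is nonzero are finite primes. Their
number is even. Choose one prime of $k'$ above each of them. By
(\ref{brauer}), some $y'\in H^2(k')$ is nonzero exactly at the chosen
primes, and $\cor y'=y$. Hence $x=0$.
\end{proof}

\section{Proof of theorem~\ref{squares}}

Everything rests on the following lemma, whose proof uses neither cohomology
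nor class field theory. We use the same letter for a fractional ideal and
for its extension to a larger number field.

\begin{lemma}\label{key}
Let $\fa$ be a fractional ideal of a layer $F$. After replacing $F$ by a
larger layer, there is a totally positive $t\in F^\times$ such that
\[
v_\p(t)\equiv v_\p(\fa)\bmod 2\qquad
\text{for all finite primes $\p\nmid2$ of $F$.}
\]
\end{lemma}

\begin{proof}
The assertion is multiplicative in $\fa$ and persists when $F$ is enlarged.
So we may start with a prime ideal $\fa\nmid 2$.

Suppose first that $\mu_4\subset K$. We may assume $\mu_4\subset F$, and
then positivity is no condition. Write $\fa^h=(t)$ with $h\geq1$. As long as
$h$ is even, $\sqrt t$ lies in $K$ by (\ref{closed}), and we replace
$(F,t,h)$ by $(F(\sqrt t\,),\sqrt t,h/2)$. Once $h$ is odd, $t$ is as
required.

Now suppose that $\mu_4\not\subset K$, and denote the nontrivial
automorphism of $K(\mu_4)|K$ by a bar. After going up the cyclotomic
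$\Z_2$-extension of $F$, we may assume that $-1$ is a square modulo every
prime factor of $\fa$. These primes then split in $F(\mu_4)$, so that
$\fa=\fA\bar\fA$ for an ideal $\fA\ne\bar\fA$ of $F(\mu_4)$. Write
$\fA^h=(\alpha)$ with $h\geq 1$. The element
$z=\alpha/\bar\alpha\in F(\mu_4)$ satisfies
\begin{equation}\label{circle}
z\bar z=1,\qquad (z)=(\fA/\bar\fA)^h .
\end{equation}
For any triple $(F,z,h)$ with (\ref{circle}) we have $z\ne-1$, and we put
\[
t=(1+z)(1+\bar z)=(1+z)^2/z\ \in F^\times .
\]
The first expression is a norm from $F(\mu_4)$, i.e.\ a sum of two squares,
so $t$ is totally positive. The second gives
$(t)=\fa^h\big((1+z)\fA^{-h}\big)^2$. As $F(\mu_4)|F$ is unramified at the
finite primes $\p\nmid2$, it follows that
\[
v_\p(t)\equiv h\,v_\p(\fa)\bmod 2
\]
for all these primes. If $h$ is odd, we are done. If $h$ is even, then
$\partial t=0$, and so $\sqrt t\in K$ by (\ref{closed}). In particular,
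$\sqrt t$ is fixed by the bar. Therefore
\[
z'=(1+z)/\sqrt t\qquad\text{satisfies}\qquad
z'\,\overline{z'}=1,\quad z'^{\,2}=z .
\]
Thus (\ref{circle}) holds for $(F(\sqrt t\,),z',h/2)$, and we conclude by
induction on~$h$.
\end{proof}

Now we prove theorem~\ref{squares}. The map $\partial$ is $G$-equivariant,
and it is injective by (\ref{closed}). An element
$f\in\bigoplus_{\p\notin S}C_\p$ comes from a finitely supported function on
the primes outside $S$ of some layer $F$. Let $\mathfrak d$ be the product
of the finite primes of $F$ at which $f=1$. By weak approximation, choose
$a\in F^\times$ which has the signs prescribed by $f$ at the real primes
outside $S$ and is negative at the real primes above $S$. Lemma~\ref{key}
for the ideal $a\mathfrak d$ provides a totally positive $t$ with
\[
\partial(at)=f .
\]
Hence $\partial$ is surjective. For $F=k$ and $f=0$, the element $at$ just
constructed is a square in $K$ by (\ref{closed}), but it is negative at
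every real prime of $K$ above $S$. So there is no such prime.
\hfill$\square$

\section{Proofs of theorems \ref{main} and \ref{riemann}}

We first descend from $K$ to $k$. Let $\partial_k$ be the map induced by
$\partial$ on the square classes of $k$.

\begin{proposition}\label{descent}
The inflation map $H^3(G)\to H^3(k)$ is injective, and there is an exact
sequence
\begin{multline*}
0\lang H^1(G)\lang k^\times/k^{\times2}\stackrel{\partial_k}{\lang}
\bigoplus_{\p\notin S}\Z/2\Z\\
\lang H^2(G)\lang H^2(k)\lang\bigoplus_{\p\notin S}H^2(k_\p)\lang0 .
\end{multline*}
\end{proposition}

\begin{proof}
Consider the Hochschild--Serre spectral sequence
\[
E_2^{ij}=H^i(G,H^j(K))\Longrightarrow H^{i+j}(k).
\]
With $B=\ker(H^2(k)\to E_2^{02})$, its exact sequence of low degree terms is
\begin{equation}\label{low}
0\to H^1(G)\to H^1(k)\to E_2^{01}\to H^2(G)\to B
\stackrel{\beta}{\to}E_2^{11}\stackrel{d_2}{\to}H^3(G).
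\end{equation}
The module $C_\p$ is coinduced from the $G_\p$-module $H^1(K_\p)=\Z/2\Z$.
By theorem~\ref{squares} and Shapiro's lemma, the restriction maps give
isomorphisms
\begin{equation}\label{shapiro}
E_2^{i1}\stackrel{\sim}{\lang}
\bigoplus_{\p\notin S}H^i(G_\p,H^1(K_\p)).
\end{equation}
For $i=0$ this identifies $H^1(k)\to E_2^{01}$ with $\partial_k$.

Next we look at the maps
\[
H^2(k)\lang E_2^{02}=H^2(K)^G\lang
\bigoplus_{\p\in S_\R\smallsetminus S}H^2(k_\p),
\]
where we use that $K_\p=k_\p$ for $\p\in S_\R\smallsetminus S$. By
theorem~\ref{squares}, every real prime of $K$ is conjugate to the chosen
prolongation of such a $\p$. So the second map is injective by
lemma~\ref{hasse}. The composite is surjective by (\ref{onto}). Hence
$H^2(k)\to E_2^{02}$ is surjective, and $B$ consists of the classes which
vanish at all $\p\in S_\R\smallsetminus S$.

Now take $i=1$ in (\ref{shapiro}). The real primes contribute nothing. For
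finite $\p\notin S$ we have $H^2(K_\p)=0$ and $\cd G_\p=1$, so the analogue
of $\beta$ for $\bar k_\p|K_\p|k_\p$ is an isomorphism
$H^2(k_\p)\to H^1(G_\p,H^1(K_\p))$. By the functoriality of (\ref{low}),
$\beta$ is thereby identified with the localization map
\[
B\lang\bigoplus_{\p\notin S\cup S_\R}H^2(k_\p).
\]
This map is surjective by (\ref{onto}), and its kernel is the group of
classes in $H^2(k)$ which vanish outside $S$. So (\ref{low}) and
(\ref{onto}) give the asserted sequence.

Finally, the only differentials which can hit $E^{30}$ start at $E_2^{11}$
and at $E_3^{02}$. Both are zero, because $\beta$ and $H^2(k)\to E_2^{02}$
are surjective. Therefore $H^3(G)=E_\infty^{30}$ injects into $H^3(k)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
(i) If $S\cap S_\R=\varnothing$, then $G_\p=1$ for all real $\p$. A class
inflated from $H^3(G)$ thus vanishes at all real primes of $k$.
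Lemma~\ref{three} and proposition~\ref{descent} give $H^3(G)=0$. For a
pro-$2$-group this means $\cd G\le2$ (\cite{Se}, I.4.1, prop.\,21).

\smallskip
(ii) The real primes in $S$ become complex in $K$ by theorem~\ref{squares}.
So $G$ contains an involution and $\cd G=\infty$. Choose a layer $F$, Galois
over $k$, in which all these primes have become complex. Since $K=F_S(2)$,
part (i) for $F$ shows that the open subgroup $U=G(K|F)$ has $\cd U\le2$.

\smallskip
(iii) Choose a finite set $\Sigma\supseteq S\cup S_\R$ whose finite primes
generate the class group of $k$, and let $E$ be the group of $\Sigma$-units.
The exact sequence
$0\to E\to k^\times\to\bigoplus_{\p\notin\Sigma}\Z\to0$ splits, and so it
stays exact modulo~$2$. Hence $\partial_k$ has the same kernel and cokernel
as its restriction
\[
E/E^2\lang\bigoplus_{\p\in\Sigma\smallsetminus S}\Z/2\Z .
\]
Since $\Sigma$ contains all archimedean primes, Dirichlet's unit theorem
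gives $\dim E/E^2=\#\Sigma$. Thus kernel and cokernel are finite, and
\[
\dim\ker\partial_k-\dim\coker\partial_k=\#S .
\]
By (\ref{brauer}), the classes in $H^2(k)$ which vanish outside $S$ form a
space of dimension $\#S-r_2-1$. Now proposition~\ref{descent} shows that
$H^1(G)$ and $H^2(G)$ are finite and that
\[
\chi_2(G)=1-\dim\ker\partial_k+\dim\coker\partial_k+(\#S-r_2-1)=-r_2 .
\]
In case (i) the higher cohomology groups vanish. In case (ii), what we have
proved shows that all $H^j(U)$ are finite. As $G/U$ is finite, the spectral
sequence $H^i(G/U,H^j(U))\Rightarrow H^{i+j}(G)$ gives the finiteness of all
$H^i(G)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{riemann}]
We use two general facts. A homomorphism of pro-$2$-groups is an isomorphism
if it induces a bijection on $H^1$ and an injection on $H^2$ (\cite{NSW},
(1.6.15)). The characters of a free product are the continuous families of
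characters of its factors (\cite{NSW}, chap.\,IV,\,\S3). Here the factors
are the groups $G(k_\p(2)|K_\p)$, so $H^1$ of the free product is
$\bigoplus_{\p\in T\smallsetminus S}C_\p$.

Put $L=k_T(2)$ and $N=G(L|K)$, and consider the exact sequence
\[
0\lang H^1(N)\lang H^1(K)\lang H^1(L)^N\lang H^2(N)\lang H^2(K).
\]
Theorem~\ref{squares}, applied to $S$ and to $T$, identifies
$H^1(K)\to H^1(L)^N$ with the projection
$\bigoplus_{\p\notin S}C_\p\to\bigoplus_{\p\notin T}C_\p$. Hence $H^1(\phi)$
is bijective and $H^2(N)$ injects into $H^2(K)$. A class in the kernel of
$H^2(\phi)$ vanishes at the real primes of $K$ above $T\smallsetminus S$.
It also vanishes at the other real primes of $K$, since these lie outside
$T$ and split completely in $L$. By lemma~\ref{hasse} it is zero.
\end{proof}

\section{Closing Remarks}

\noindent\underline{1. {\em Bisection of angles}}

\medskip\noindent
At a real prime of $F$, the element $z$ in (\ref{circle}) is a point
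$e^{i\theta}$ of the unit circle, and $t=2+2\cos\theta$. Adjoining
$\sqrt t=\pm2\cos(\theta/2)$ bisects the angle. In contrast to
$\R^\times$, the circle is $2$-divisible, which is why the step can be
repeated without leaving the real numbers. Started at $\theta=\pi/2$, the
same recursion produces $\sqrt2,\ \sqrt{2+\sqrt2},\ \dots$, i.e.\ the
cyclotomic $\Z_2$-extension.

\bigskip\noindent\underline{2. {\em Narrow class groups}}

\medskip\noindent
Let $\Cl_S(K)$ and $\Cl^0_S(K)$ be the direct limits of the $S$-class groups
of the layers, in the ordinary and in the narrow sense. Lemma~\ref{key}
shows that the torsion group $\Cl^0_S(K)$ is $2$-divisible. The kernel of
$\Cl^0_S(K)\to\Cl_S(K)$ is killed by~$2$. If one now admits the principal
ideal theorem, by which $\Cl_S(K)$ has trivial $2$-primary part, the same
follows for $\Cl^0_S(K)$. This recovers theorem~4\,(ii) of \cite{Sch} for
$K=k_S(2)$.

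\begin{thebibliography}{NSW}

\bibitem[N1]{N1} O.~Neumann, {\em On $p$-closed algebraic number fields with
restricted ramification}. Math.\ USSR-Izv.\ {\bf 9} (1975), 243--254.

\bibitem[N2]{N2} O.~Neumann, {\em On $p$-closed number fields and an
analogue of Riemann's existence theorem}. In: A.~Fr\"ohlich (ed.), Algebraic
Number Fields, Academic Press 1977, 625--647.

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt, K.~Wingberg, {\em Cohomology of
Number Fields}. 2nd ed., Springer 2008.

\bibitem[Sch]{Sch} A.~Schmidt, {\em On the relation between $2$ and $\infty$
in Galois cohomology of number fields}. Compositio Math.\ {\bf 133} (2002),
267--288. Numbering as in arXiv:math/0008246.

\bibitem[Se]{Se} J.-P.~Serre, {\em Galois Cohomology}. Springer 1997.

\bibitem[Wa]{Wa} L.~C.~Washington, {\em Introduction to Cyclotomic Fields}.
2nd ed., Springer 1997.

\end{thebibliography}

\end{document}
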